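\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\qed}{\hfill$\blacksquare$}

\title{Private Information Retrieval from Coded Storage of Limited Size\\ -- The Tradeoff for Any Number of Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.2cm}

\begin{abstract}
In private information retrieval (PIR), a user downloads one of $K$ messages from $N$ databases, and no database may learn which one. We study the case in which each database holds $\mu KL$ bits, where $L$ is the message size, and the stored bits may be arbitrary functions of all the messages. The optimal download cost is known for uncoded storage and for separately MDS coded messages. When messages may be coded together, the known bounds do not meet in general, even for linear schemes.

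Let $S=\mu NK$ be the total storage, measured in messages. We construct a linear scheme of rate $1-\frac{K-1}{S}$. It exists for every $K\ge2$ and $S\ge K$, provided that $N\ge \frac{S}{K-1}+\frac{S}{S-K+1}$. We prove that this rate is \textit{exactly optimal} if either the storage code or the answers are linear, the other being arbitrary. If both are nonlinear it is known that the rate can be exceeded. We show that the gain is worth at most one message: for all $(N,K,\mu)$, \textit{no scheme} has rate above $1-\frac{K-2}{S}$. Finally, our scheme can be made recoverable from any $\ell\ge K$ databases whenever $\mu\ge1/\ell$. This determines the capacity of PIR from jointly coded linear $(N,\ell)$ MDS storage as $1-\frac{(K-1)\ell}{KN}$ for all $K\le \ell\le N$.
\end{abstract}

\section{Introduction}

The PIR problem \cite{Chor} asks how cheaply a user can fetch a message from non-colluding databases while hiding its identity from each of them. For long messages, efficiency is measured by the rate, which is the message size divided by the number of downloaded bits. Its inverse is the download cost. If every database holds all $K$ messages, the optimal cost is $1+\frac1N+\dots+\frac1{N^{K-1}}$, as shown by Sun and Jafar \cite{SJ}. Abdul-Wahid, Almoualem, Kumar and Tandon \cite{AAKT} asked for the optimal cost when each database holds only a fraction $\mu$ of the data and its contents can be designed freely. Using the placement of coded caching \cite{MAN}, they achieved the cost $1+\frac1t+\dots+\frac1{t^{K-1}}$ for integer $t=\mu N$. Among the questions they left open were lower bounds, and the effect of requiring recoverability from any $\ell$ databases.

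Attia, Kumar and Tandon \cite{AKT} proved that the scheme of \cite{AAKT} is optimal for uncoded storage. If each message is separately encoded by an $(N,\ell)$ MDS code, the optimal cost is given by the same expression with $t=N/\ell$ \cite{BU}, and the two designs were combined in \cite{BAU}. Chan, Ho and Yamamoto \cite{CHY} had earlier derived a tradeoff for one particular class of linear schemes. Sun and Tian \cite{ST} found two families of parameters for which coding the messages \textit{jointly} beats separate coding. Jointly coded systematic MDS storage was studied further in \cite{XSLF}. For unrestricted storage, Tian \cite{Tian} proved bounds aimed at the two ends of the tradeoff. Guo, Zhou and Tian \cite{GZT} added constructions and bounds, and obtained a factor $2$ approximation of either the storage or the download, depending on the regime. For $N=K=2$, nonlinear schemes need less storage than linear ones \cite{SJmulti,TSC}, and even this case is not fully solved.

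\textbf{Summary of Contribution and Insights--} Write $S=\mu NK$. We show that, for each finite $K$, the tradeoff is governed by the rate
\[
1-\frac{K-1}{S}.
\]
It is achievable for all but the extreme values of the storage. It is optimal as soon as one of the two encoding steps, storing or answering, is linear. For completely general schemes it becomes an upper bound once $K-1$ is replaced by $K-2$.

The scheme starts from a separate code of overhead $S/(K-1)$. Each database then discards one message's worth of its share, keeping only $K-1$ combinations of its $K$ coded pieces. Modulo any one message nothing has been lost, so interference can still be aligned. Since different databases keep different combinations, the desired message does not align. The separate code is obtained from orthogonal projections that sum to a multiple of the identity \cite{KRS,KRS2}.

The converses make the following intuition precise. Given the desired message, the $S$ stored units have only $K-1$ units of entropy, so a fraction $(K-1)/S$ of any download ought to be interference. The difficulty is that the answers may favor the most redundant part of the storage. We therefore peel the storage into layers, in the manner of a Harder--Narasimhan filtration \cite{HN}. In the nonlinear case the layers are auxiliary random variables, and we use the copy construction of Zhang and Yeung \cite{ZY}. Tian's pseudo-messages \cite{Tian} are an earlier use of copies in PIR.

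\section{Storage Constrained PIR with Coded Storage}\label{sec:model}

We use the model of \cite{AAKT}. The messages $W=(W_1,\dots,W_K)$, $K\ge2$, are independent and uniform, with $L$ bits each. Database $n$ stores a function $Z_n$ of $W$ that takes at most $2^{\mu KL}$ values, where $1/N\le\mu\le1$. We write $Z=(Z_1,\dots,Z_N)$.

To retrieve $W_k$, the user draws queries $Q^{[k]}=(Q_1^{[k]},\dots,Q_N^{[k]})$ independently of $W$. Database $n$ returns an answer $A_n^{[k]}$, which is a fixed function of its query and of $Z_n$. \textit{Privacy} means that the distribution of $Q_n^{[k]}$ does not depend on $k$. We therefore drop the superscript in quantities that involve a single database. \textit{Correctness} with error $\epsilon$ means that
\begin{equation}\label{eq:correct}
H(W_k\mid A^{[k]},Q^{[k]})\le\epsilon L\qquad\text{for all }k.
\end{equation}
The download is the expected total length of the answers, which is at least $\sum_nH(A_n|Q_n)$. A pair $(\mu,D)$ is achievable if for every $\epsilon>0$ some scheme has error $\epsilon$, storage parameter at most $\mu+\epsilon$, and download at most $(D+\epsilon)L$. The least achievable $D$ is $D^*(\mu)$, and the capacity is $C^*(\mu)=1/D^*(\mu)$.

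We call a scheme \textit{partly linear} if it has at least one of the following properties.
\begin{itemize}
\item \textit{Linear answers.} Each $Z_n$ is stored as a vector over a finite field $\F_q$. The query specifies linear forms in $Z_n$, and their values are returned at a cost of $\log_2q$ bits each. The map from $W$ to $Z$ is arbitrary.
\item \textit{Linear storage.} The messages are vectors over $\F_q$, and $Z$ is a linear function of $W$. The answers are arbitrary.
\end{itemize}
The optimal cost over partly linear schemes is denoted by $D^*_{\rm lin}(\mu)$.

From now on, entropies and sizes are measured in units of $L$ bits. A \textit{state} is a finite-valued random variable $Y$ such that $(W,Y)$ is independent of the queries. We first record the form in which correctness will be used. It is the standard step from \cite{SJ}.

\begin{lemma}\label{lem:basic}
For every state $Y$ and every $k$,
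\begin{equation}\label{eq:basic}
\sum_nH(A_n|Q_n,Y)\ \ge\ H(A^{[k]}|Q^{[k]},Y)\ \ge\ H(W_k|Y)-\epsilon+H(A^{[k]}|Q^{[k]},Y,W_k).
\end{equation}
Moreover, $H(W_k|Z)\le\epsilon$ and $K(1-\epsilon)\le H(Z)\le K$.
\end{lemma}

\textit{Proof of Lemma \ref{lem:basic}--} The first inequality is subadditivity. The second holds because $I(W_k;A^{[k]}|Q^{[k]},Y)\ge H(W_k|Y)-\epsilon$ by \eqref{eq:correct}. Finally, $H(W_k|Z)=H(W_k|Z,Q^{[k]})\le\epsilon$, and $H(Z)=K-H(W|Z)$. \qed

\section{Main Results and Discussions}

Throughout, put
\[
S=\mu NK\ \ge K,\qquad s=\frac{S}{K-1}.
\]
Let $\Sigma_N$ be the set of rational numbers $x$ such that $xI$ is a sum of $N$ orthogonal projections on some nonzero finite-dimensional complex space. We call $s$ \textit{admissible} if $s\in\Sigma_N$ or
\begin{equation}\label{eq:adm}
s+\frac{s}{s-1}\le N,\qquad\text{that is,}\qquad s^2\le N(s-1).
\end{equation}
For $N\ge4$, condition \eqref{eq:adm} covers the whole interval $1+\frac1{N-3}\le s\le N-2$. The set $\Sigma_N$ contains every ratio $n/j$ with $1\le j\le n\le N$.

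\begin{theorem}\label{thm:lin}
For all $(N,K,\mu)$,
\begin{equation}\label{eq:main}
D^*_{\rm lin}(\mu)\ \ge\ \frac{S}{S-K+1}.
\end{equation}
If $s$ is admissible, then equality holds, and it is achieved with linear storage and linear answers.
\end{theorem}

\begin{theorem}\label{thm:all}
For all $(N,K,\mu)$, the optimal cost $D^*=D^*(\mu)$ over all schemes satisfies
\begin{equation}\label{eq:all}
(D^*-1)(S-K)\ \ge\ \frac{(K-D^*)^2}{K}\qquad\text{and}\qquad D^*\ \ge\ 1+\frac{K-1}{S}.
\end{equation}
Consequently,
\begin{equation}\label{eq:sandwich}
1-\frac{K-1}{S}\ \le\ C^*(\mu)\ \le\ 1-\frac{K-2}{S},
\end{equation}
where the upper bound always holds, and the lower bound holds if $s$ is admissible.
\end{theorem}

\begin{theorem}\label{thm:mds}
Let $K\le\ell\le N$, and require that any $\ell$ databases determine all the messages, so that $\mu\ge1/\ell$. Theorem \ref{thm:lin} remains true under this constraint. At the MDS point $\mu=1/\ell$ the value of $s$ is always admissible, and the optimal rate of partly linear schemes is
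\[
1-\frac{(K-1)\,\ell}{KN}.
\]
\end{theorem}

\begin{remark}\normalfont
With $t=\mu N$, the cost in \eqref{eq:main} is $\sum_{i\ge0}\left(\frac{K-1}{Kt}\right)^i$, in place of the cost $\sum_{i<K}t^{-i}$ of \cite{AAKT,BU}. Table \ref{tab:num} gives some values. The two families of \cite{ST} have rate $\frac{N-1}{N}$ at $K=2$, $S=N$, and rate $\frac2{K+1}$ at $S=K+1$. Both meet \eqref{eq:main}, so they are optimal among partly linear schemes.
\end{remark}

\begin{remark}\normalfont
Linearity cannot be dropped from Theorem \ref{thm:lin}. For $N=K=2$, the nonlinear code of \cite{TSC} has cost $3/2$ with $S<3$. Theorem \ref{thm:all} limits this effect. Bound \eqref{eq:main} can be written as $(D-1)(S-K)\ge K-D$, so the first bound in \eqref{eq:all} loses only a factor $1-D/K$. It is exact at $S=K$, where it gives the value $D^*=K$ found in \cite{Tian}. The second bound shows that, for fixed $K$ and admissible $s$, the optimal cost over all schemes is $1+\frac{K-1}{S}+O(S^{-2})$. Both converses use only the total storage, so they also apply to databases of unequal sizes.
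\end{remark}

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\caption{Download costs for $N=12$ databases}\label{tab:num}\vspace{4pt}
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$K$&$\mu$&Uncoded \cite{AAKT,AKT}&Separate MDS \cite{BU}&Theorem \ref{thm:lin}&Lower bound \eqref{eq:all}\\ \hline
2&1/6&1.500&1.500&1.333&1.250\\
10&1/6&1.998&1.998&1.818&1.690\\
10&1/10&8.400&5.031&4.000&3.266\\
100&1/10&80.40&6.000&5.714&5.468\\ \hline
\end{tabular}
\end{table}

\noindent Before the general proofs, we show the idea of the scheme on an instance that was also used in \cite{AAKT}.

\vspace{5pt}\hrule\vspace{5pt}
\begin{example}[$N=3$ databases, $K=3$ messages, $\mu=2/3$]\normalfont
Here $S=6$ and $s=3$, and the best uncoded scheme has cost $7/4$. Let each message be one element of $\F_4$, so that $L=2$. Let $\gamma_1,\gamma_2,\gamma_3$ be the nonzero elements of $\F_4$, and let $\Tr(x)=x+x^2\in\F_2$. Database $n$ stores the four bits
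\[
Z_n=(W_1+\gamma_nW_3,\ \ W_2+W_3).
\]
On receiving a query $(u,v)$, it returns the single bit $\Tr\big(u(W_1+\gamma_nW_3)+v(W_2+W_3)\big)$. The user draws $(y,z)$ uniformly from $\F_4^*\times\F_4$ and sends the queries in Table \ref{tab:ex}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\caption{Jointly coded scheme for $(N,K)=(3,3)$ and $\mu=2/3$}\label{tab:ex}\vspace{4pt}
\centering
\begin{tabular}{|c|c|c|}
\hline
Desired&Query to database $n$&Answer of database $n$\\ \hline
$W_1$&$(\gamma_n^{-1}y,\ z)$&$\Tr(\gamma_n^{-1}yW_1)+\Tr(yW_3+z(W_2+W_3))$\\
$W_2$&$(y,\ z+\gamma_ny)$&$\Tr(\gamma_nyW_2)+\Tr(yW_1+z(W_2+W_3))$\\
$W_3$&$(y,\ z)$&$\Tr(\gamma_nyW_3)+\Tr(yW_1+z(W_2+W_3))$\\ \hline
\end{tabular}
\end{table}

Every query is uniform on $\F_4^*\times\F_4$, so the scheme is private. The second term of the answer is the same at all three databases. Adding the answers in pairs gives $\Tr(\gamma yW_k)$ for every $\gamma\neq0$, which determines $W_k$. Three bits are downloaded for two desired bits. The cost is $3/2$, as in \eqref{eq:main}.
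\end{example}
\hrule\vspace{5pt}

\section{Proof of Achievability in Theorems \ref{thm:lin} and \ref{thm:mds}}

We use two published results.
\begin{itemize}
\item[(F1)] \textit{Sums of projections} \cite{KRS,KRS2}. Every rational $x$ with $x^2\le N(x-1)$ lies in $\Sigma_N$.
\item[(F2)] \textit{Noncommutative rank} (see \cite{GGOW,IQS}). Let $\Phi_1,\dots,\Phi_p$ be square complex matrices of the same size. Suppose that $\dim\sum_i\Phi_i\mathcal X\ge\dim\mathcal X$ for every subspace $\mathcal X$. Then $\sum_i\Phi_i\otimes J_i$ is invertible for some $r\geq 1$ and some complex $r\times r$ matrices $J_i$.
\end{itemize}
We also use two elementary facts. The set $\Sigma_N$ is closed under $x\mapsto N-x$, by taking complementary projections. It contains $n/j$ for $j\le n\le N$, because the projections onto the $n$ vectors $(1,\zeta,\dots,\zeta^{j-1})$ with $\zeta^n=1$ sum to $\frac njI$.

By (F1) and rational approximation, it suffices to treat $s\in\Sigma_N$. The following lemma supplies the underlying separate code.

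\begin{lemma}\label{lem:code}
Let $s\in\Sigma_N$ and $s>1$. There are positive integers $f,d,m,b$ with $Nd=sf$ and $m=(s-1)b$, and complex matrices $C_n$ of size $d\times f$ and $M_n$ of size $m\times b$, such that
\begin{equation}\label{eq:system}
(X,X')\ \longmapsto\ \big(C_n(XM_n+X')\big)_{n=1}^N
\end{equation}
is a bijection. Here $X$ is $f\times m$ and $X'$ is $f\times b$. The pairs $(f,d)$ and $(m,b)$ may be multiplied independently by any positive integers.
\end{lemma}

\textit{Proof of Lemma \ref{lem:code}--} Take projections with $\sum_nP_n=sI$. After passing to the direct sum of all cyclic shifts of this tuple, they act on $\mathbb C^f$ and have a common rank $d$. Taking traces gives $Nd=sf$. Write $P_n=C_n^*C_n$ with $C_nC_n^*=I_d$, and stack the $C_n$ into an $Nd\times f$ matrix $C$. Then $C^*C=sI_f$.

Put $e=Nd-f=(s-1)f$. Choose an $e\times Nd$ matrix $H=(H_1\ \cdots\ H_N)$ with $HC=0$ and $HH^*=I_e$. Then $H^*H=I-CC^*/s$, and hence $H_n^*H_n=(1-1/s)I_d$. The matrices $T_n=H_nC_n$ therefore satisfy
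\[
\sum_nT_n^*T_n=(s-1)I_f,\qquad\sum_nT_nT_n^*=I_e.
\]
Let $E_{ij}$ be the $f\times e$ matrix units, and let $\Phi$ range over the square matrices $T_n\otimes E_{ij}$. Then $\sum\Phi^*\Phi=\sum\Phi\Phi^*=eI$. If $\Pi$ and $\Pi'$ are the orthogonal projections onto a subspace $\mathcal X$ and onto $\mathcal X'=\sum\Phi\mathcal X$, then in the Frobenius norm
\[
e\dim\mathcal X=\sum\|\Phi\Pi\|^2=\sum\|\Pi'\Phi\Pi\|^2\le\sum\|\Pi'\Phi\|^2=e\dim\mathcal X'.
\]
By (F2), some matrix $\sum_{n,i,j}T_n\otimes E_{ij}\otimes J_{nij}$ is invertible, with $J_{nij}$ of size $r\times r$. Set $m=er$, $b=fr$ and $M_n^{\mathsf T}=\sum_{i,j}E_{ij}\otimes J_{nij}$. Then $X\mapsto\sum_nT_nXM_n$ is injective.

Suppose that $(X,X')$ is in the kernel of \eqref{eq:system}. Multiplying the $n$th component by $H_n$ and summing gives $\sum_nT_nXM_n=0$, so $X=0$. Then $CX'=0$, so $X'=0$. Both sides of \eqref{eq:system} have dimension $sfb$, so the map is bijective. For the last claim, replace the $C_n$ or the $M_n$ by block diagonal copies. \qed

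\vspace{8pt}\noindent\textbf{Storage:} Take $f,d,m,b$ from Lemma \ref{lem:code}. Each message is an $f\times m$ matrix over a prime field $\F_q$, and $W=(W_1\ \cdots\ W_K)$ is $f\times Km$. Database $n$ stores
\[
Z_n=C_nWG_n,
\]
where $C_n$ is $d\times f$ and $G_n$ is $Km\times(K-1)m$. These matrices are chosen below. The total storage is $Nd(K-1)m/(fm)=s(K-1)=S$ messages, split equally.

\vspace{8pt}\noindent\textbf{Retrieval:} Let $G_{n,k}$ consist of the $m$ rows of $G_n$ that multiply $W_k$. Let $G_{n,-k}$ be the square matrix formed by the other rows; it will be invertible. The user draws a uniform $(K-1)m\times b$ matrix $B$ and sends $Q_n^{[k]}=G_{n,-k}^{-1}B$. Each query is uniform, so the scheme is private. The answer is
\begin{equation}\label{eq:answer}
Z_nQ_n^{[k]}=C_n\big(W_k\,G_{n,k}G_{n,-k}^{-1}B+W_{-k}B\big),
\end{equation}
where $W_{-k}$ is $W$ with the block $W_k$ deleted. The download cost is
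\[
\frac{Ndb}{fm}=\frac{s}{s-1}=\frac{S}{S-K+1}.
\]

\noindent\textbf{Decoding:} The answers \eqref{eq:answer} form the square system \eqref{eq:system} with $X=W_k$, $X'=W_{-k}B$ and $M_n=G_{n,k}G_{n,-k}^{-1}B$. Its determinant $\Delta_k$ is a polynomial in the entries of $B$ of degree at most $sfb$. The coefficients are rational functions over $\mathbb Q$ in the entries of the $C_n$ and $G_n$.

We claim that $\Delta_k$ is not identically zero. The condition $S\ge K$ says exactly that $b\le(K-1)m$. We may therefore substitute $G_{n,-k}=I$, $G_{n,k}=(M_n\ \ 0)$ and $B=\binom{I_b}{0}$, with $C_n,M_n$ from Lemma \ref{lem:code}. This gives a nonzero value.

Finitely many nonzero polynomials are simultaneously nonzero at some integer point. Hence there are integer matrices $C_n,G_n$ for which every $G_{n,-k}$ is nonsingular and every $\Delta_k$ is a nonzero polynomial in $B$. Both properties persist modulo every large prime $q$. By the Schwartz--Zippel lemma, decoding fails with probability at most $sfb/q$, and failure is determined by the queries. So \eqref{eq:correct} holds with $\epsilon=sfb/q$. Letting $q\to\infty$ proves achievability in Theorem \ref{thm:lin}.

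\vspace{8pt}\noindent\textbf{Recoverability:} Let $K\le\ell\le N$ and $\mu\ge1/\ell$. Since $\frac K{K-1}\in\Sigma_\ell$, Lemma \ref{lem:code} also applies with $(\ell,\frac K{K-1})$ in place of $(N,s)$. Passing to common multiples, we may assume that both applications have the same $f$ and the same $m$. The second one gives matrices $C'_n$ with $d'=\frac{Kf}{(K-1)\ell}$ rows, and matrices $G'_n=\binom{M'_n}{I}$ of size $Km\times(K-1)m$, such that $W\mapsto(C'_nWG'_n)_{n\le\ell}$ is injective.

We have $d'\le d$ because $\mu\ge1/\ell$, so the $C_n'$ can be padded with zero rows. Thus, for each set of $\ell$ databases, some maximal minor of the map from $W$ to their contents is a nonzero polynomial in the entries of the $C_n,G_n$. We include these minors among the polynomials that must not vanish. Any $\ell$ databases then determine $W$.

It remains to check that $s=\frac{NK}{\ell(K-1)}$ is admissible. If $\ell=N$, then $s=\frac K{K-1}\in\Sigma_N$. If $K=2$ and $\ell\in\{2,3\}$, then $s=N$ or $s=N-\frac N3$, and both lie in $\Sigma_N$. In all other cases $K\le\ell\le N-1$ and $\ell(K-1)\ge2K$. Then $N\ge4$ and $\frac N{N-2}\le s\le\frac N2$. Both endpoints satisfy \eqref{eq:adm}, and hence so does $s$. Together with the converse in the next section, this proves Theorem \ref{thm:mds}.

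\section{Proof of Theorem \ref{thm:lin} (Converse for Partly Linear Schemes)}

Fix a partly linear scheme with total storage at most $S$, download at most $D$, and error $\epsilon$. We use summation by parts in the following form. For $\xi\ge0$ and weights $0\le\omega_1\le\dots\le\omega_r$,
\begin{equation}\label{eq:abel}
\sum_{i\ge j}y_i\ge-\xi\ \text{ for all }j\qquad\Longrightarrow\qquad\sum_i\omega_iy_i\ge-\omega_r\xi.
\end{equation}

\noindent\textbf{Step 1 (layers):} In both classes of schemes, $Z_n$ is a vector over $\F_q$. For linear storage we delete redundant coordinates, so that $Z_n$ is uniform. Let $V_n$ be the space of linear forms in the coordinates of $Z_n$, and let $V=\bigoplus_nV_n$. We consider only subspaces of $V$ of the form $U=\bigoplus_nU^n$ with $U^n\subseteq V_n$. These are closed under sums and intersections. Let $Z_U$ denote the values of the forms in $U$, and put $|U|=(\dim U)(\log_2q)/L$. Thus $|V|\le S$.

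For linear answers, let $R$ be the random subspace spanned by the requested forms. Define
\[
g(U)=\mathbb E\,|R\cap U|\quad\text{(linear answers)},\qquad g(U)=\sum_nI(A_n;Z_{U^n}|Q_n)\quad\text{(linear storage)}.
\]
Both expressions are sums of terms that involve one database each. By privacy, $g$ does not depend on the desired message. In both cases $g(0)=0$, $g(V)\le D$, and $0\le g(U')-g(U)\le|U'|-|U|$ whenever $U\subseteq U'$. Also,
\begin{equation}\label{eq:upper}
H(A^{[k]}|Q^{[k]},Z_U)\le g(V)-g(U).
\end{equation}

Build a chain $0=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_r=V$ greedily, choosing $U_i$ to maximize
\[
p_i=\frac{g(U_i)-g(U_{i-1})}{z_i},\qquad\text{where }z_i=|U_i|-|U_{i-1}|.
\]
One may think of $p_i$ as the fraction of layer $i$ that is downloaded. The greedy choice gives $1\ge p_1\ge\dots\ge p_r\ge0$ and
\begin{equation}\label{eq:tail}
g(U_i)-g(U)\ge p_i\,(|U_i|-|U|)\qquad\text{for }U_{i-1}\subseteq U\subseteq U_i.
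\end{equation}

\noindent\textbf{Step 2 (interference):} The next lemma is a layered version of Shearer's inequality. For a single layer and linear answers, it is a discrete Brascamp--Lieb inequality, cf.\ \cite{BCCT}.

\begin{lemma}\label{lem:shearer}
Let $Y=(W_k,Z_{U_j})$ for some $k$ and $j$. Then
\[
H(A^{[k]}|Q^{[k]},Y)\ \ge\ \sum_ip_i\,H(Z_{U_i}|Z_{U_{i-1}},Y).
\]
\end{lemma}

\textit{Proof of Lemma \ref{lem:shearer}--} First suppose that the answers are linear. The function $\rho(U)=H(Z_U|Y)$ is monotone and submodular, and the left side equals $\mathbb E\rho(R)$. Fix $i$. Build a chain $U_{i-1}=F_0\subsetneq\dots\subsetneq F_v=U_i$ greedily, choosing $F_a\subseteq U_i$ to minimize
\[
c_a=\frac{\rho(F_a)-\rho(F_{a-1})}{|F_a|-|F_{a-1}|}.
\]
Then $0\le c_1\le\dots\le c_v$. Submodularity and the minimality of $c_a$ give
\[
\rho(R\cap F_a)-\rho(R\cap F_{a-1})\ \ge\ \rho\big((R\cap F_a)+F_{a-1}\big)-\rho(F_{a-1})\ \ge\ c_a\big(|R\cap F_a|-|R\cap F_{a-1}|\big).
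\]
Take expectations and sum over $a$. Using \eqref{eq:tail} and \eqref{eq:abel} with the weights $c_a$, we get
\begin{align*}
\mathbb E\big[\rho(R\cap U_i)-\rho(R\cap U_{i-1})\big]&\ge\sum_ac_a\big(g(F_a)-g(F_{a-1})\big)\\
&\ge p_i\sum_ac_a\big(|F_a|-|F_{a-1}|\big)=p_i\big(\rho(U_i)-\rho(U_{i-1})\big).
\end{align*}
Summing over $i$ proves the claim.

Now suppose that the storage is linear. For subspaces $P\subseteq V_n$ put
\[
g_n(P)=I(A_n;Z_P|Q_n)=|P|-H(Z_P|A_n,Q_n).
\]
This function is supermodular. Let $T_{i,n}=(Y,Z_{U_{i-1}},Z_{U_i^1},\dots,Z_{U_i^{n-1}})$. By the chain rule,
\begin{equation}\label{eq:chainrule}
H(A^{[k]}|Q^{[k]},Y)\ \ge\ \sum_{i,n}I(A_n;Z_{U_i^n}|Q_n,T_{i,n}).
\end{equation}
Fix $(i,n)$, and let $P\supseteq U_{i-1}^n$ be the space of forms in $V_n$ that are determined by $T_{i,n}$. Both $Z_n$ and $T_{i,n}$ are linear functions of the uniform vector $W$. So the law of $Z_n$ given $T_{i,n}$ is its law given $Z_P$. The $(i,n)$ term of \eqref{eq:chainrule} therefore equals
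\[
g_n(U_i^n+P)-g_n(P)\ \ge\ g_n(U_i^n)-g_n(U_i^n\cap P)\ \ge\ p_i\big(|U_i^n|-|U_i^n\cap P|\big)=p_iH(Z_{U_i^n}|T_{i,n}).
\]
The second inequality is \eqref{eq:tail}, applied to $U_i$ with its $n$th summand replaced by $U_i^n\cap P$. Summing over $n$ and $i$ completes the proof. \qed

\vspace{8pt}\noindent\textbf{Step 3 (one inequality per layer):} Put
\[
x_i=\frac1KH(Z_{U_i}|Z_{U_{i-1}}),\qquad w_i=\frac1K\sum_kI(W_k;Z_{U_i}|Z_{U_{i-1}}).
\]
By Lemma \ref{lem:basic}, the sum $x=\sum_ix_i$ lies in $[1-\epsilon,1]$. Fix $j$, and apply \eqref{eq:basic} with the state $Z_{U_{j-1}}$. Bound its middle term by \eqref{eq:upper} and its last term by Lemma \ref{lem:shearer}. Use $H(W_k|Z_{U_{j-1}})\ge I(W_k;Z|Z_{U_{j-1}})$, and average over $k$. This gives
\begin{equation}\label{eq:pre}
\sum_{i\ge j}p_iz_i\ \ge\ \sum_{i\ge j}w_i-\epsilon+\sum_{i\ge j}p_i(Kx_i-w_i)=\sum_{i\ge j}\big(Kp_ix_i+(1-p_i)w_i\big)-\epsilon.
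\end{equation}
Since $Z$ is a function of $W$, we also have, for every $j$,
\[
\sum_{i\ge j}w_i\ \ge\ \frac1K\sum_kH(W_k|Z_{U_{j-1}})-\epsilon\ \ge\ \frac1KH(Z|Z_{U_{j-1}})-\epsilon=\sum_{i\ge j}x_i-\epsilon.
\]
The weights $1-p_i$ are nondecreasing and lie in $[0,1]$. By \eqref{eq:abel}, we may replace $w_i$ by $x_i$ in the last expression of \eqref{eq:pre} at a further cost of $\epsilon$. Thus
\begin{equation}\label{eq:layers}
\sum_{i\ge j}\Big(p_iz_i-\big(1+(K-1)p_i\big)x_i\Big)\ \ge\ -2\epsilon\qquad\text{for all }j.
\end{equation}

\noindent\textbf{Step 4 (combining the layers):} We have $\sum_ip_iz_i\le D$, so the case $j=1$ of \eqref{eq:layers} gives
\[
(K-1)\sum_ip_ix_i\ \le\ D-x+2\epsilon.
\]
Next let $0<\eta<\frac1{K-1}$, and apply \eqref{eq:abel} to \eqref{eq:layers} with the weights $1/(p_i+\eta)$. Since $\sum_iz_i\le S$,
\[
\big(1-(K-1)\eta\big)\sum_i\frac{x_i}{p_i+\eta}\ \le\ S-(K-1)x+\frac{2\epsilon}{\eta}.
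\]
By the Cauchy--Schwarz inequality, $x^2\le\big(\sum_i(p_i+\eta)x_i\big)\big(\sum_i\frac{x_i}{p_i+\eta}\big)$. Insert the two bounds, let $\epsilon\to0$, and then let $\eta\to0$. Every pair achievable by partly linear schemes therefore satisfies
\[
(D-1)(S-K+1)\ \ge\ K-1,
\]
which is \eqref{eq:main}. Theorem \ref{thm:lin} is proved.

\section{Proof of Theorem \ref{thm:all} (Converse for All Schemes)}

Fix any scheme with total storage at most $S$, download at most $D$, and error $\epsilon$. For a state $Y$ define
\begin{align*}
h(Y)&=H(Z|Y),&\sigma(Y)&=\sum_nH(Z_n|Y),\\
a_k(Y)&=H(A^{[k]}|Q^{[k]},Y),&\delta(Y)&=\sum_nH(A_n|Q_n,Y).
\end{align*}
We say that $Y'$ \textit{extends} $Y$ if $Y$ is a function of $Y'$. All four quantities are nonincreasing under extension. Each is the average of a continuous function of the conditional law of $W$ given $Y$. By Carath\'eodory's theorem and compactness, every linear combination of them attains its minimum over the extensions of a given state.

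Let $Y'$ extend $Y$, and let $X$ be a function of $Z$. A \textit{copy of $Y'$ over $(X,Y)$} is a variable $T$ drawn, with fresh randomness, from the conditional law of $Y'$ given $(X,Y)$. Then $(Y,T)$ is a state, $(T,X,Y)$ has the same law as $(Y',X,Y)$, and
\begin{equation}\label{eq:copy}
h(Y)-h(Y,T)=I(T;Z|Y)=I(Y';X|Y).
\end{equation}

\noindent\textbf{Step 1 (layers):} Here we peel the storage in order of decreasing redundancy.

\begin{lemma}\label{lem:chain}
Let $Y_0$ be a state, let $r\ge1$, and put $u_i=i/r$. There are successive extensions $Y_1,\dots,Y_r$ of $Y_0$, followed by $Y_{r+1}=(Y_r,W)$, with the following properties. The decrements $h_i=h(Y_{i-1})-h(Y_i)$ and $\sigma_i=\sigma(Y_{i-1})-\sigma(Y_i)$ satisfy
\begin{equation}\label{eq:slope}
h_i\le u_i\sigma_i\qquad(1\le i\le r+1),
\end{equation}
and for every $k$,
\begin{equation}\label{eq:area}
a_k(Y_0)\ \ge\ \frac1r\sum_{i=1}^r\delta(Y_i).
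\end{equation}
\end{lemma}

\textit{Proof of Lemma \ref{lem:chain}--} For $1\le i\le r$, let $Y_i$ minimize $u_i\sigma-h$ over the extensions of $Y_{i-1}$. Comparison with $Y_{i-1}$ itself gives \eqref{eq:slope}. For $i=r+1$, \eqref{eq:slope} follows from $h\le\sigma$. Minimality also gives
\begin{equation}\label{eq:stable}
u_i\sum_nI(T;Z_n|Y_i)\ \le\ I(T;Z|Y_i)\qquad\text{for every state }(Y_i,T),
\end{equation}
and this is trivially true for $i=0$ as well.

Fix $0\le i\le r$ and a value of the query tuple. Let $X=(X_1,\dots,X_N)$ be the corresponding answers, so that $X_n$ is a function of $Z_n$. Let $T$ be a copy of $Y_{i+1}$ over $(X,Y_i)$. Then $I(T;Z_n|Y_i)\ge I(T;X_n|Y_i)=I(Y_{i+1};X_n|Y_i)$. By \eqref{eq:copy} and \eqref{eq:stable},
\[
u_i\sum_nI(Y_{i+1};X_n|Y_i)\ \le\ I(Y_{i+1};X|Y_i).
\]
Averaging over the law of $Q^{[k]}$ gives $u_i\big(\delta(Y_i)-\delta(Y_{i+1})\big)\le a_k(Y_i)-a_k(Y_{i+1})$. Sum this over $0\le i\le r$. Since $\delta(Y_{r+1})=a_k(Y_{r+1})=0$, we obtain \eqref{eq:area}. \qed

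\vspace{8pt}\noindent\textbf{Step 2 (an extremal state):} Fix rational numbers $\alpha,\gamma>0$ such that
\[
\nu=1-2\alpha\gamma-K\gamma^2>0.
\]
Put $\beta=\alpha+\gamma$, $\kappa=\beta^2-\alpha^2$ and $\theta=\alpha^2/\beta^2$. Let $Y^*$ minimize
\[
\Lambda=\delta+\alpha^2\sigma-\beta^2h
\]
over all states. We will show that $h(Y^*)=O(\epsilon)$.

Every extension $Y'$ of $Y^*$ satisfies the two inequalities
\begin{align}
\delta(Y^*)-\delta(Y')&\le\beta^2\big(h(Y^*)-h(Y')\big)-\alpha^2\big(\sigma(Y^*)-\sigma(Y')\big),\label{eq:I}\\
\delta(Y^*)-\delta(Y')&\le\kappa\big(\sigma(Y^*)-\sigma(Y')\big).\label{eq:II}
\end{align}
The first is the minimality of $Y^*$. For the second, fix $n$ and let $T$ be a copy of $Y'$ over $(Z_n,Y^*)$. Passing from $Y^*$ to $(Y^*,T)$ lowers $h$ by exactly $I(Y';Z_n|Y^*)$. It lowers $\sigma$ by at least the same amount, and it lowers $\delta$ by at least $I(Y';A_n|Q_n,Y^*)$. Applying \eqref{eq:I} to $(Y^*,T)$ therefore gives
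\[
I(Y';A_n|Q_n,Y^*)\le\kappa\,I(Y';Z_n|Y^*).
\]
Summing over $n$ yields \eqref{eq:II}.

\vspace{8pt}\noindent\textbf{Step 3 (retrieval in the extremal state):} Since $h(Y^*)\le\sum_kH(W_k|Y^*)$, there is a $k$ with
\[
x:=H(W_k|Y^*)\ge h(Y^*)/K.
\]
Apply Lemma \ref{lem:chain} to $Y_0=(Y^*,W_k)$, with $r$ chosen so that $\theta r$ is an integer. Let $h_0$ and $\sigma_0$ be the decrements from $Y^*$ to $Y_0$. Note that $h_0\le x$. By \eqref{eq:basic} and \eqref{eq:area},
\begin{equation}\label{eq:avg}
x-\epsilon\ \le\ \delta(Y^*)-a_k(Y_0)\ \le\ \frac1r\sum_{i=1}^r\big(\delta(Y^*)-\delta(Y_i)\big).
\end{equation}
For $i\le\theta r$, we bound the $i$th term by $\kappa\sum_{j=0}^i\sigma_j$, using \eqref{eq:II}. For $i>\theta r$, we bound it by $\sum_{j=0}^i(\beta^2h_j-\alpha^2\sigma_j)$, using \eqref{eq:I}. We now collect the contribution of each index $j$, using \eqref{eq:slope} and the identities $(1-\theta)\beta^2=\kappa$ and $(1-\theta)\alpha^2=\theta\kappa$.
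\begin{itemize}
\item The index $j=0$ contributes $\theta\kappa\sigma_0+(1-\theta)(\beta^2h_0-\alpha^2\sigma_0)=\kappa h_0$.
\item An index $1\le j\le\theta r$ contributes
\[
(\theta-u_{j-1})\kappa\sigma_j+(1-\theta)(\beta^2h_j-\alpha^2\sigma_j)=\kappa(h_j-u_{j-1}\sigma_j)\le\frac{\kappa\sigma_j}{r}.
\]
\item An index $\theta r<j\le r$ contributes
\[
(1-u_{j-1})(\beta^2h_j-\alpha^2\sigma_j)\le\Big(1-u_j+\frac1r\Big)\Big(\beta^2-\frac{\alpha^2}{u_j}\Big)h_j\le\Big(\gamma^2+\frac{\beta^2}r\Big)h_j.
\]
Here we used $(1-u)(\beta^2-\alpha^2/u)=\alpha^2+\beta^2-\beta^2u-\alpha^2/u\le(\beta-\alpha)^2$.
\end{itemize}
We have $\sum_{j\ge1}\sigma_j\le S$ and $\sum_{j\ge1}h_j\le h(Y^*)-h_0$. Also $\kappa-\gamma^2=2\alpha\gamma$. Letting $r\to\infty$ in \eqref{eq:avg}, we obtain
\[
x-\epsilon\ \le\ \kappa h_0+\gamma^2\big(h(Y^*)-h_0\big)\ \le\ 2\alpha\gamma\,x+\gamma^2h(Y^*).
\]
Since $x\ge h(Y^*)/K$, it follows that $h(Y^*)\le K\epsilon/\nu$.

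\vspace{8pt}\noindent\textbf{Step 4 (the first bound in \eqref{eq:all}):} Comparing $Y^*$ with the constant state gives
\[
D+\alpha^2S-\beta^2K(1-\epsilon)\ \ge\ \Lambda(Y^*)\ \ge\ -\beta^2K\epsilon/\nu.
\]
Letting $\epsilon\to0$ shows that $D^*+\alpha^2S\ge K(\alpha+\gamma)^2$. By continuity, this holds for all real $\alpha,\gamma>0$ with $2\alpha\gamma+K\gamma^2=1$. Multiply $D^*$ by this expression and use homogeneity. We get
\[
K(D^*-1)\gamma^2-2(K-D^*)\alpha\gamma+(S-K)\alpha^2\ \ge\ 0\qquad\text{for all }\alpha,\gamma>0.
\]
Here $1\le D^*\le K$, since the user can always download everything from uncoded storage. Optimizing over $\alpha/\gamma$ gives $(K-D^*)^2\le K(D^*-1)(S-K)$, as claimed.

This inequality can be rearranged as $(1-1/D^*)\,S\ge K-2+D^*/K$. That proves the upper bound in \eqref{eq:sandwich}. The lower bound there comes from Theorem \ref{thm:lin}.

\vspace{8pt}\noindent\textbf{Step 5 (the second bound in \eqref{eq:all}):} Apply Lemma \ref{lem:chain} to $Y_0=W_1$. In each state $Y_i$ at most $K-1$ messages are unknown, so \eqref{eq:basic} gives $\delta(Y_i)\ge h(Y_i)/(K-1)-\epsilon$. By \eqref{eq:slope} we have $\sum_jh_j/u_j\le S$. The Cauchy--Schwarz inequality then gives
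\[
\frac1r\sum_{i=1}^rh(Y_i)=\sum_{j=1}^{r+1}u_{j}h_j-\frac{h(Y_0)}r\ \ge\ \frac{h(Y_0)^2}{S}-\frac{h(Y_0)}r.
\]
Now use \eqref{eq:basic} with the constant state, apply \eqref{eq:area}, and let $r\to\infty$:
\[
D\ \ge\ 1-\epsilon+a_1(Y_0)\ \ge\ 1-2\epsilon+\frac{h(Y_0)^2}{(K-1)S}.
\]
Since $h(Y_0)\ge K-1-K\epsilon$, letting $\epsilon\to0$ finishes the proof of Theorem \ref{thm:all}.

\section{Conclusion}

We studied PIR from databases of limited size whose contents may be coded across messages. For every number of messages and every admissible storage value, the optimal rate is $1-\frac{K-1}S$ if the storage or the answers are linear. Recoverability from any $\ell\ge K$ databases does not lower it. Without any linearity assumption, the capacity lies between this value and $1-\frac{K-2}S$.

Several questions remain. We have not determined the exact nonlinear capacity inside this interval, and by \cite{TSC} it is not always the lower endpoint. We have also not determined the exact tradeoff at the inadmissible values of $s$, which lie near the two ends of the storage range. Our converses hold there but need not be tight. Recoverability with $\ell<K$, multiround schemes, and colluding databases are outside the scope of this paper.

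\begin{thebibliography}{99}\small
\bibitem{Chor} B. Chor, O. Goldreich, E. Kushilevitz, and M. Sudan. Private information retrieval. In \textit{Proc. IEEE FOCS}, 1995.
\bibitem{SJ} H. Sun and S. A. Jafar. The capacity of private information retrieval. \textit{IEEE Trans. Inf. Theory}, 63(7), 2017.
\bibitem{AAKT} M. Abdul-Wahid, F. Almoualem, D. Kumar, and R. Tandon. Private information retrieval from storage constrained databases -- coded caching meets PIR. arXiv:1711.05244, 2017.
\bibitem{MAN} M. A. Maddah-Ali and U. Niesen. Fundamental limits of caching. \textit{IEEE Trans. Inf. Theory}, 60(5), 2014.
\bibitem{AKT} M. A. Attia, D. Kumar, and R. Tandon. The capacity of private information retrieval from uncoded storage constrained databases. arXiv:1805.04104, 2018.
\bibitem{BU} K. Banawan and S. Ulukus. The capacity of private information retrieval from coded databases. \textit{IEEE Trans. Inf. Theory}, 64(3), 2018.
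\bibitem{BAU} K. Banawan, B. Arasli, and S. Ulukus. Improved storage for efficient private information retrieval. In \textit{Proc. IEEE ITW}, 2019.
\bibitem{CHY} T. H. Chan, S.-W. Ho, and H. Yamamoto. Private information retrieval for coded storage. In \textit{Proc. IEEE ISIT}, 2015.
\bibitem{ST} H. Sun and C. Tian. Breaking the MDS-PIR capacity barrier via joint storage coding. \textit{Information}, 10(9), 2019.
\bibitem{XSLF} J. Xu, L. Shi, P. Lan, and W. Fang. Private information retrieval from joint systematic MDS-coded with non-colluding servers: Bounds and constructions. arXiv:2606.22802, 2026.
\bibitem{Tian} C. Tian. On the storage cost of private information retrieval. arXiv:1910.11973, 2019.
\bibitem{GZT} T. Guo, R. Zhou, and C. Tian. New results on the storage-retrieval tradeoff in private information retrieval systems. arXiv:2008.00960, 2020.
\bibitem{SJmulti} H. Sun and S. A. Jafar. Multiround private information retrieval: Capacity and storage overhead. \textit{IEEE Trans. Inf. Theory}, 64(8), 2018.
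\bibitem{TSC} C. Tian, H. Sun, and J. Chen. A Shannon-theoretic approach to the storage-retrieval tradeoff in PIR systems. arXiv:2301.02155, 2023.
\bibitem{KRS} S. A. Kruglyak, V. I. Rabanovich, and Yu. S. Samoilenko. On sums of projections. \textit{Funct. Anal. Appl.}, 36(3):182--195, 2002.
\bibitem{KRS2} S. Kruglyak, V. Rabanovich, and Yu. Samoilenko. Decomposition of a scalar matrix into a sum of orthogonal projections. \textit{Linear Algebra Appl.}, 370:217--225, 2003.
\bibitem{HN} G. Harder and M. S. Narasimhan. On the cohomology groups of moduli spaces of vector bundles on curves. \textit{Math. Ann.}, 212, 1975.
\bibitem{ZY} Z. Zhang and R. W. Yeung. On characterization of entropy function via information inequalities. \textit{IEEE Trans. Inf. Theory}, 44(4), 1998.
\bibitem{GGOW} A. Garg, L. Gurvits, R. Oliveira, and A. Wigderson. Operator scaling: Theory and applications. \textit{Found. Comput. Math.}, 20, 2020.
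\bibitem{IQS} G. Ivanyos, Y. Qiao, and K. V. Subrahmanyam. Constructive non-commutative rank computation is in deterministic polynomial time. \textit{Comput. Complexity}, 27, 2018.
\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ, and T. Tao. Finite bounds for H\"older--Brascamp--Lieb multilinear inequalities. \textit{Math. Res. Lett.}, 17(4), 2010.
\end{thebibliography}

\end{document}
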